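\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs,dsfont,enumitem,geometry,hyperref}
\usepackage{sectsty}
\sectionfont{\centering}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\se}{\sqrt{\varepsilon}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S^2}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bO}{\mathbf O}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bs}{\boldsymbol\sigma}
\newcommand{\vv}{\mathsf v}
\newcommand{\one}{\mathds 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\tr}{\operatorname{tr}}
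\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Cc}{\mathscr C_c^\infty}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem*{def*}{Definition}
\newtheorem*{rem*}{Remark}

\title{Kinetic Transport of Semiclassical Measures\\ Along a Topological Interface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We consider the semiclassical Dirac equation with a variable mass, and more generally traceless $2\times2$ systems, near the set where the eigenvalues cross. For arbitrary bounded data in $L^2$ we determine the evolution of the semiclassical measure above this set. This includes the two-scale measure at infinity, for which only an invariance property was known. The only geometric assumption is that the Poisson brackets of the coefficients do not all vanish at a crossing point, and an example shows that it cannot be dropped. The proof rests on an Egorov theorem which is uniform in the energy and whose rate is optimal. As an application, a wave packet orthogonal to the edge state can refocus almost entirely, which answers a question of Drouot.
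\end{abstract}

\noindent\textit{Keywords}: Dirac operator, domain wall, eigenvalue crossing, two-scale semiclassical measures, Egorov theorem, averaging.

\noindent\textit{Mathematics Subject Classification}: 35B40, 35Q41, 81Q20.

\tableofcontents

\section{Introduction}

\paragraph{Domain walls and Dirac systems.}
A junction between two topological insulators of different indices carries a current. The usual effective model for it is the equation
\begin{equation}\label{eq:Dirac}
(\ep D_t+H)\psi_t^\ep=0,
\end{equation}
where $D=-i\partial$, the data $(\psi_0^\ep)_{\ep>0}$ are bounded in $L^2$, and
\begin{equation}\label{eq:wall}
H=\ep D_1\sigma_1+\ep D_2\sigma_2+m(x)\sigma_3,\qquad x\in\R^2 .
\end{equation}
The interface is $\mathrm E=\{m=0\}$. We treat \eqref{eq:wall} as a special case of
\begin{equation}\label{eq:H}
H=\sum_{j=1}^3P_j\sigma_j\quad\text{on }L^2(\R^d,\C^2),\qquad P_j=p_j^w .
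\end{equation}
Here $^w$ is the semiclassical Weyl quantization, and $p\in\mathscr C^\infty(\R^{2d},\R^3)$ has bounded derivatives of every positive order. We write $z=(x,\xi)$ and $U(t)=e^{-itH/\ep}$. The eigenvalues $\pm|p|$ of the symbol cross on
\[
\cC\coloneqq\{p=0\}.
\]
For \eqref{eq:wall} we have $p=(\xi_1,\xi_2,m)$ and $\cC=\mathrm E\times\{0\}$.

\subsection{Wave packets on the interface}

Bal, Becker, Drouot, Fermanian Kammerer, Lu and Watson \cite{BB} constructed wave packets that travel along $\mathrm E$ in one direction without dispersing. Magnetic fields were added in \cite{BBD}. Frantz and Vacelet \cite{FV} follow these packets near a second interface and as they approach a singular point. The other modes are dispersive. For wave packet data they were analysed by Bal \cite{Bal} and by Drouot \cite{Dr}.

In particular, by \cite[Theorem A.1]{Dr}, a wave packet centred on $\cC$ and polarized orthogonally to the edge state satisfies
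\begin{equation}\label{eq:Drouot}
\psi_t^\ep=O_{L^\infty}(\ep^{-1/4})+O_{L^2}(\ep^{1/4}),\qquad 0<t<T,
\end{equation}
for some $T>0$. One can take $T=\infty$ if $\mathrm E$ is homeomorphic to $\R$ and $|\nabla m|$ is constant on it. Whether the restriction on time can always be removed is left open in \cite{Dr}.

\subsection{Semiclassical measures above the interface}

For general data one studies \emph{time-averaged semiclassical measures}. These are the matrix-valued measures $\mu_t\dd t$ such that, along a sequence $\ep\to0$,
\[
\int\Xi(t)\langle a^w\psi^\ep_t,\psi^\ep_t\rangle\dd t\longrightarrow\int\Xi(t)\int\tr(a\dd\mu_t)\dd t,
\qquad a\in\Cc(\R^{2d},\C^{2,2}),\ \Xi\in\Cc(\R).
\]
Outside $\cC$, the two modes of $\mu_t$ follow the Hamiltonian flows of $\pm|p|$ \cite[Section 6]{GMMP}. The problem is to compute $\one_\cC\,\mu_t$.

\paragraph{The theorem of Vacelet.}
The closest work to ours is \cite{V}, which uses two-scale measures in the sense of \cite{Mi,Ni,FG}. It concerns \eqref{eq:wall} when $\mathrm E$ is connected, non-compact, has a uniform global tubular neighbourhood, and $\inf_{\mathrm E}|\nabla m|>0$. Let $s$ be the arc length on $\mathrm E$, oriented by $\nabla m^\perp=(-\partial_2m,\partial_1m)$. Let $y$ be the normal coordinate, $(\sigma,\eta)$ the variables dual to $(s,y)$, and $r(s)=|\nabla m|^{1/2}$. The main theorem of \cite{V} has two parts.
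\begin{enumerate}
\item The mass at distance $O(\se)$ from $\cC$ is described by measures $\nu_n^t$, $n\in\Z$. They are transported by the Hamiltonians $\lambda_0=\sigma$ and $\lambda_n=\operatorname{sgn}(n)\sqrt{\sigma^2+2|n|r(s)^2}$.
\item The mass at distances much larger than $\se$ and much smaller than $1$ is described by the \emph{measure at infinity} $\Pi_+^\infty\nu_+^t+\Pi_-^\infty\nu^t_-$ on $\R_s\times\Sph$. Here $\Pi^\infty_\pm$ are the eigenprojectors of $r^2\omega_y\sigma_1+\omega_\eta\sigma_2+\omega_\sigma\sigma_3$. The measures $\nu_\pm^t$ are invariant under a vector field tangent to the spheres.
\end{enumerate}
The second part does not say where on $\mathrm E$ the measures $\nu^t_\pm$ sit, nor how they depend on $t$ or on the data. So $\mu_t$ remains undetermined as soon as the data carry mass at an intermediate scale. Two-scale measures have since been used by Arnaiz and Vacelet \cite{AV} for quasimodes at a spherical interface in dimension three, which is a stationary problem.

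Our aim is to determine $\nu_\pm^t$, hence $\mu_t$, for all data, and to do so without global assumptions on the interface.

\paragraph{The measure at infinity.}
Fix $\chi\in\Cc((-1,1),[0,1])$ equal to $1$ on $[-\frac12,\frac12]$. For $a\in\Cc(\R^{2d}\times\Sph,\C^{2,2})$ set
\begin{equation}\label{eq:aRd}
a_{R,\delta}(z)=a\Big(z,\frac{p}{|p|}\Big)\chi_{R,\delta}(z),\qquad
\chi_{R,\delta}=\chi\Big(\frac{|p|}\delta\Big)\Big(1-\chi\Big(\frac{|p|}{R\se}\Big)\Big).
\end{equation}
We write $\operatorname{Lim}I_{\ep,R,\delta}=I$ if $\lim_{\delta\to0}\limsup_{R\to\infty}\limsup_{\ep\to0}|I_{\ep,R,\delta}-I|=0$. A sequence $(u^\ep)$ has measure at infinity $\mathfrak m$, on $\cC\times\Sph$, if $\operatorname{Lim}\langle a_{R,\delta}^wu^\ep,u^\ep\rangle=\int\tr(a\dd\mathfrak m)$ for all $a$. The time-averaged version is defined in the same way. The definition in \cite{V} quantizes in the coordinates $(s,y)$ instead, and our proof covers both.

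\subsection{The kinetic flow and the velocity operator}

\paragraph{Geometrical setup.}
Let
\[
\bB\coloneqq\big(\{p_2,p_3\},\{p_3,p_1\},\{p_1,p_2\}\big),\qquad b\coloneqq|\bB| .
\]

\begin{assumption}[Non-degeneracy]\label{ass}
The function $b$ does not vanish on $\cC$.
\end{assumption}

For \eqref{eq:wall}, $b=|\nabla m|$, so the assumption says that $0$ is a regular value of $m$. The interface may be compact or disconnected, and no uniformity at infinity is required. With a magnetic potential, $p=(\xi-A(x),m)$ and $b^2=|\nabla m|^2+(\operatorname{curl}A)^2$. The interface may then be singular wherever the field is non-zero.

On $\{b>0\}$ we define
\begin{equation}\label{eq:X}
e\coloneqq-\frac{\bB}{b},\qquad V\coloneqq\sum_je_j\{p_j,\cdot\},\qquad\beta\coloneqq\frac{Vb}{2b},\qquad
X\coloneqq vV-\beta\,(1-v^2)\partial_v .
\end{equation}
The field $V$ is the edge state velocity of \cite{Dr}. The field $X$ lives on $\{b>0\}\times\R_v$, and we call its flow $\phi_t$ the \emph{kinetic flow}. It conserves $p$ and $(1-v^2)/b$, and $V$ is bounded. Under Assumption~\ref{ass} it is therefore complete on $\cC\times[-1,1]$. For \eqref{eq:wall} we have $V=\partial_s$ on $\cC$, and the flow is
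\begin{equation}\label{eq:flow}
\dot s=v,\qquad\dot v=-(1-v^2)\,\frac{r'(s)}{r(s)} .
\end{equation}

\paragraph{The velocity operator.}
Let $\cU$ be an open set with compact closure in $\{b>0\}$, and $b_0=\min_{\overline\cU}b$. Choose $\chi_0\in\Cc(\{b>0\},[0,1])$ equal to $1$ on $\cU$. Choose $\gamma\in\mathscr C^\infty(\R,[0,1])$ equal to $0$ near $0$ and to $1$ outside $[-\frac12\sqrt{b_0},\frac12\sqrt{b_0}]$. We set
\[
S\coloneqq(\chi_0e\cdot\bs)^w,\qquad Q\coloneqq(\chi_0e\cdot p)^w,\qquad
\Theta\coloneqq1-\gamma^2(H/\se),\qquad G\coloneqq H^{-1}\gamma^2(H/\se),
\]
\begin{equation}\label{eq:v}
\vv\coloneqq\tfrac12(QG+GQ)+\Theta .
\end{equation}
Thus $\vv$ is essentially the tangential momentum divided by the energy, and it equals $1$ at very low energy, where only the edge mode exists. It is self-adjoint, and we shall see that $\|\vv\|\le1+C\se$. For $a\in\Cc(\cU\times(-2,2))$, written as $a(z,v)=\int a_\tau(z)e^{i\tau v}\dd\tau$, we define
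\[
\bA(a)\coloneqq\int a_\tau^w\,e^{i\tau\vv}\dd\tau .
\]
In particular $\bA(f\otimes g)=f^wg(\vv)$. This equals $f^w$ if $g=1$ near $[-1,1]$ and $\ep$ is small.

\paragraph{The kinetic measure.}
After extraction, any bounded sequence $(u^\ep)$ admits $\delta_\ep\to0$ such that
\begin{equation}\label{eq:deltaep}
\lim_{\delta\to0}\limsup_{\ep\to0}\|\one_{\delta_\ep<|H|\le\delta}\,u^\ep\|=0
\end{equation}
(see Section~\ref{sec:scales}). Its \emph{low energy part} is $u^{\flat}\coloneqq\one_{|H|\le\delta_\ep}u^\ep$. Up to $o(1)$, it does not depend on the choice of $\delta_\ep$. Let $\overline\R=[-\infty,+\infty]$.

\begin{def*}[Kinetic measure]
A finite positive measure $\varrho$ on $\cC\times[-1,1]_v\times\overline\R_\lambda$ is the kinetic measure of $(u^\ep)$ if, for all choices of $\cU,\chi_0,\gamma$,
\[
\big\langle\bA(a)\,\zeta(H/\se)\,u^\flat,u^\flat\big\rangle\longrightarrow\int a(z,v)\zeta(\lambda)\dd\varrho,
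\qquad a\in\Cc(\cU\times(-2,2)),\ \zeta\in\mathscr C(\overline\R).
\]
We denote by $\varrho^\pm$ its restrictions to $\{\lambda=\pm\infty\}$.
\end{def*}

\subsection{Main result: kinetic transport at every scale}

For $\omega\in\Sph$, put $\Pi_\pm(\omega)=\frac12(1\pm\omega\cdot\bs)$.

\begin{theorem}[Propagation above the crossing set]\label{thm:main}
Let $H$ be given by \eqref{eq:H} and satisfy Assumption~\ref{ass}. Let $(\psi_0^\ep)$ be bounded in $L^2$. Every sequence $\ep\to0$ has a subsequence along which $(\psi^\ep_0)$ has a kinetic measure $\varrho_0$ and the following holds.
\begin{enumerate}
\item For every $t\in\R$, $(\psi_t^\ep)$ has the kinetic measure $\varrho_t=(\phi_t\times\mathrm{id}_{\overline\R})_*\varrho_0$.
\item Any time-averaged semiclassical measure satisfies, for almost every $t$,
\begin{equation}\label{eq:mu}
\one_\cC\,\mu_t=\int\tfrac12\big(1+v\,e\cdot\bs\big)\,\varrho_t(\cdot,\mathrm dv,\mathrm d\lambda).
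\end{equation}
The trace of this identity holds at every fixed time, without averaging.
\item \emph{(Finite distance.)} On $\supp\varrho_t\cap\{|\lambda|<\infty\}$, the number $\lambda^2(1-v^2)/(2b)$ is a non-negative integer, and $v=1$ wherever it is zero.
\item \emph{(Infinity.)} The time-averaged measure at infinity exists and equals $(\Pi_+\nu_+^t+\Pi_-\nu_-^t)\dd t$, where
\begin{equation}\label{eq:nu}
\int F\dd\nu^t_\pm=\int\Big(\text{mean of $F(z,\cdot)$ on }\{\omega\in\Sph:e(z)\cdot\omega=\pm v\}\Big)\dd\big((\phi_t)_*\varrho_0^\pm\big)(z,v).
\end{equation}
If $(\psi_0^\ep)$ has the measure at infinity $\mathfrak m_0$, then $\varrho_0^\pm$ is the image of $\tr(\Pi_\pm\mathfrak m_0)$ under $(z,\omega)\mapsto(z,\pm e(z)\cdot\omega)$.
\end{enumerate}
\end{theorem}

Together with the propagation outside $\cC$, this determines $\mu_t$ from the data. In the setting of \cite{V}, the last point reads as follows.

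\begin{corollary}[The measure at infinity of a domain wall]\label{cor:V}
Under the assumptions of \cite{V}, let $M^0_\infty\nu^0_\infty$ be the measure at infinity of the data, as defined there. Let $\varrho_0^\pm$ be the image of $\tr(\Pi_\pm^\infty M^0_\infty)\nu_\infty^0$ under
\[
(s,\omega)\mapsto\Big(s,\ \pm\omega_\sigma\big/\sqrt{\omega_\sigma^2+r(s)^4\omega_y^2+\omega_\eta^2}\Big),
\]
and let $\phi_t$ be the flow \eqref{eq:flow}. Then, for almost every $t$, the measure $\nu^t_\pm$ of \cite{V} is the image of $(\phi_t)_*\varrho_0^\pm\otimes\frac{\mathrm d\vartheta}{2\pi}$ under $(s,v,\vartheta)\mapsto(s,w/|w|)$, where $\vartheta\in[0,2\pi)$ and
\[
(w_y,w_\sigma,w_\eta)=\big(r(s)^{-2}\sqrt{1-v^2}\cos\vartheta,\ \pm v,\ \sqrt{1-v^2}\sin\vartheta\big).
\]
\end{corollary}

Theorem~\ref{thm:main} is deduced from an operator estimate which treats all scales at once. It is local, and does not use Assumption~\ref{ass}.

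\begin{theorem}[Uniform Egorov theorem]\label{thm:egorov}
Given $\cU,\chi_0,\gamma$, there are $C,N,\ep_0$ with the following property. Let $t\in\R$ and $a\in\Cc(\cU\times(-2,2))$. Assume that $\phi_{-\tau}$ is defined on $\supp a$ and maps it into $\cU\times(-2,2)$ for all $\tau$ between $0$ and $t$. Then, for $\ep\le\ep_0$ and $\psi$ in the domain of $H$,
\begin{equation}\label{eq:egorov}
\big\|\big(U(-t)\bA(a)U(t)-\bA(a\circ\phi_t)\big)\psi\big\|\le C(1+|t|)\sup_\tau\|a\circ\phi_\tau\|_{\mathscr C^N}\big(\|H\psi\|+\se\|\psi\|\big).
\end{equation}
Moreover, for $c\in\Cc(\cU,\C^3)$ and $\Xi\in\Cc(\R)$,
\begin{equation}\label{eq:spin}
\Big\|\int\Xi(t)U(-t)\big((c\cdot\bs)^w-(c\cdot e)^w\vv\big)U(t)\psi\dd t\Big\|\le C\|\Xi\|_{W^{1,1}}\|c\|_{\mathscr C^N}\big(\|H\psi\|+\se\|\psi\|\big).
\end{equation}
\end{theorem}

\begin{rem*}[Origin of the flow]
With $v=\sigma/\lambda_n$, the Hamiltonian flow of each $\lambda_n$ in \cite{V} projects onto \eqref{eq:flow}. So points 1 and 3 extend the finite distance picture of \cite{V}, and the same flow turns out to govern the measure at infinity. Classically, $(1-v^2)/b$ is an adiabatic invariant and \eqref{eq:flow} is the mirror force of guiding centre theory \cite{No}; see also \cite{Bo}. Our correctors are operator versions of those of classical averaging. Microlocal normal forms for Hermitian crossings were obtained in \cite{CdV,Dr}, but we do not use any.
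\end{rem*}

\subsection{Applications}

We first show that the rate in \eqref{eq:egorov} is attained, down to energies of order $\se$.

\begin{proposition}[Optimality of the rate]\label{prop:sharp}
Let $m=x_2$ in \eqref{eq:wall}. There are a symbol $a$, admissible for $0\le t\le1$, and a constant $C$ with the following property. Whenever $C\se\le\delta\le1/C$, some normalized $\psi$ with $\|H\psi\|\le C\delta$ makes the left side of \eqref{eq:egorov} at least $\delta/2$ for some $t\in[0,1]$.
\end{proposition}

The precision $\se$ is what is needed to see the width of a wave packet. It gives the following result.

\begin{corollary}[Revival of dispersive waves]\label{cor:revival}
For every $\alpha>0$ there is a mass $m$, bounded with all its derivatives, with $\mathrm E=\{x_2=0\}$ and $\partial_2m\ge1$ on $\mathrm E$, such that the following holds. Let $\psi_t^\ep$ solve \eqref{eq:Dirac}--\eqref{eq:wall} with
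\[
\psi_0^\ep=(2\pi\ep)^{-1/2}e^{-|x|^2/2\ep}\begin{pmatrix}1\\1\end{pmatrix},
\]
which is normalized and orthogonal to the edge polarization. Then for every integer $j\ge1$ there is $R$ such that
\[
\liminf_{\ep\to0}\int_{|x|\le R\se}|\psi^\ep_{j\pi}(x)|^2\dd x\ge1-\alpha .
\]
\end{corollary}

For $\alpha<1$, the solution at time $\pi$ is therefore not of the form $o_{L^\infty}(\ep^{-1/2})+o_{L^2}(1)$. The restriction on time in \eqref{eq:Drouot} cannot be removed, even at the price of a weaker exponent. The gradient of $m$ is not constant on $\mathrm E$ here, so this does not contradict \cite[Conjecture 1]{BB}.

Finally, a single saddle point of the mass is enough to destroy determinism.

\begin{proposition}[Assumption~\ref{ass} cannot be dropped]\label{prop:saddle}
Let $m=\tanh x_1\tanh x_2$, so that $b$ vanishes only at the origin of $\cC$. There are two normalized families of solutions with the following properties. At every time $t\le0$, their semiclassical measures have the same trace, and their kinetic measures on $\cC\setminus\{0\}$ coincide. At every time $t>0$, they concentrate at $x=(0,t)$ and at $x=(0,-t)$ respectively.
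\end{proposition}

We do not describe the scattering at such a point. Symbols with a non-zero trace are not treated either, and the dependence of \eqref{eq:egorov} on $t$ is not claimed to be optimal.

\subsection{Organization of the paper}

In Section~\ref{sec:av} we measure operators by powers of $(H^2+\ep)^{1/2}$. We compute the Heisenberg derivatives of $f^w$ and $\vv$ modulo derivatives of small operators, and deduce Theorem~\ref{thm:egorov}. In Section~\ref{sec:proof} we separate the scales, prove Theorem~\ref{thm:main}, and then prove the applications. Appendix~\ref{app} checks the properties of the two quantizations that we use.

\subsection{Notations}

The Pauli matrices form the vector $\bs=(\sigma_1,\sigma_2,\sigma_3)$. The Poisson bracket is $\{f,g\}=\nabla_\xi f\cdot\nabla_xg-\nabla_xf\cdot\nabla_\xi g$. We put $\Omega_{jk}=\{p_j,p_k\}$, so that $\Omega c=c\times\bB$ for $c\in\C^3$. We denote by $\cS$ the scalar or matrix symbols that are bounded with all their derivatives, uniformly in $\ep$. For a vector symbol $c$ we write $\sigma[c]=\sum_jc_j^w\sigma_j$ and $P[c]=\sum_jc_j^wP_j$. Finally,
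\[
\Lambda\coloneqq(H^2+\ep)^{1/2},\qquad\|u\|_j\coloneqq\|\Lambda^ju\|,\qquad\cD A\coloneqq\frac i\ep[H,A].
\]
The parameter $\ep$ is always small enough, and is often omitted.

\section{Averaging approach}\label{sec:av}

\subsection{Operators weighted by the energy}

We use the standard calculus \cite[Chapter 4]{Zw}. Symbols in $\cS$ give uniformly bounded operators. If $q,q'$ are scalar and have bounded derivatives of every positive order, then
\[
q^wq'^w=(qq')^w+\ep r_1^w,\qquad\tfrac i\ep[q^w,q'^w]=\{q,q'\}^w+\ep r_2^w,\qquad r_1,r_2\in\cS .
\]
In particular,
\begin{equation}\label{eq:H2}
H^2=K+\ep(\bB\cdot\bs)^w+\ep^2r^w,\qquad K\coloneqq\sum_jP_j^2,\quad r\in\cS .
\end{equation}
The operator $H$ is essentially self-adjoint on the Schwartz space. This space is preserved by $U(t)$, so it is a core for every power of $H$. Operator identities are understood on the intersection of the domains of these powers.

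Let $\cL^k$ be the space of families $A$ such that $\|Au\|_j\le C_j\|u\|_{j+k}$ for all $j\in\Z$, uniformly in $\ep$. It is stable under adjoints, and
\[
\cL^k\cL^l\subset\cL^{k+l},\qquad\se\,\cL^k\subset\cL^k\cap\cL^{k+1}.
\]
A function of $H$ which is bounded by $C\Lambda^k$ belongs to $\cL^k$. We call \emph{slow} the elements of $\cM^k\coloneqq\{A\in\cL^k:\cD A\in\cL^k\}$.

\begin{lemma}[Weighted calculus]\label{lem:calc}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item We have $P_j\in\cL^1$, and $f^w\in\cL^0$ for $f\in\cS$. If $f$ is scalar, then $f^w\in\cM^0$.
\item Let $F$ be smooth and bounded, with $F',F''\in L^2$. If $A\in\cL^k$ and $\cD A\in\cL^l$, then $[F(H/\se),A]\in\se\,\cL^l$, and $[G,A]$ and $[\Lambda^{-1},A]$ belong to $\se\,\cL^{l-1}$.
\item If $A\in\cM^0$ is self-adjoint, then $e^{i\tau A}\in\cM^0$, with bounds that are polynomial in $\tau$.
\end{enumerate}
\end{lemma}

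\begin{proof}
(i) We prove $\|f^wu\|_k\le C\|u\|_k$ and $\|P_ju\|_k\le C\|u\|_{k+1}$ by induction on $k\ge0$. For $k=0$, the second bound follows from \eqref{eq:H2}. Since $\|u\|_{k+1}=\|(H+i\se)u\|_k$, the bounds at rank $k$ give
\begin{align*}
\|f^wu\|_{k+1}&\le C\sum_j\|P_ju\|_k+C\se\|u\|_k\le C\|u\|_{k+1},\\
\|P_ju\|_{k+1}&\le\|P_j(H+i\se)u\|_k+C\ep\|u\|_k\le C\|u\|_{k+2}.
\end{align*}
Negative indices follow by duality. For scalar $f$,
\begin{equation}\label{eq:Df}
\cD f^w\in\sum_j\{p_j,f\}^w\sigma_j+\ep\cL^0 .
\end{equation}

(ii) We have $F(x)=F(0)+\int\varphi(\tau)\frac{e^{i\tau x}-1}{i\tau}\dd\tau$ with $\varphi\in L^1$, and
\[
[e^{i\tau H/\se},A]=\se\int_0^\tau e^{i\tau'H/\se}(\cD A)e^{i(\tau-\tau')H/\se}\dd\tau'.
\]
This proves the first claim. Both $G$ and $\Lambda^{-1}$ have the form $(H+i\se)^{-1}F(H/\se)$, and
\[
[(H+i\se)^{-1},A]=i\ep(H+i\se)^{-1}(\cD A)(H+i\se)^{-1}\in\ep\cL^{l-2}\subset\se\,\cL^{l-1}.
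\]

(iii) We have
\begin{equation}\label{eq:Dexp}
\cD e^{i\tau A}=i\int_0^\tau e^{i\tau'A}(\cD A)e^{i(\tau-\tau')A}\dd\tau',
\end{equation}
and $\|e^{i\tau A}u\|_{k+1}\le\|e^{i\tau A}(H+i\se)u\|_k+\ep\|(\cD e^{i\tau A})u\|_k$. Induction on $k\ge0$ and duality give the result.
\end{proof}

For $c\in\Cc(\R^{2d},\C^3)$, the anticommutation relations of the Pauli matrices give
\begin{equation}\label{eq:anti}
H\sigma[c]+\sigma[c]H\in2P[c]+\ep\cL^0,\qquad\text{in particular}\quad HS+SH\in2Q+\ep\cL^0 .
\end{equation}

\subsection{The velocity operator}

The next lemma says that at very low energy the spin is aligned with $e$.

\begin{lemma}[Spectral gap]\label{lem:gap}
For scalar $f\in\Cc(\cU)$ we have $f^w(1-S)\Theta\in\se\,\cL^0$.
\end{lemma}

\begin{proof}
Let $L=f^w(1-S)$, let $\Pi$ be the spectral projector of $H^2$ on $[0,\ep b_0/4]$, and let $W=L\Pi$. The principal symbol of $L$ commutes with $\bB\cdot\bs$, and their product is $b$ times that symbol. Choose $\tilde b\in\cS$ with $\tilde b=b$ on $\cU$ and $\tilde b\ge3b_0/4$. By \eqref{eq:H2},
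\[
[H^2,L]\in\ep\cL^1,\qquad H^2L\in(K+\ep\tilde b^w)L+\ep^2\cL^0 .
\]
Since $K\ge0$, G\aa rding's inequality gives $K+\ep\tilde b^w\ge\ep b_0/2$. Therefore
\[
\tfrac12\ep b_0\|W\|\le\|(K+\ep\tilde b^w)W\|\le\|WH^2\|+C\ep^{3/2}\le\tfrac14\ep b_0\|W\|+C\ep^{3/2},
\]
so $\|W\|\le C\se$. The identity $H^2W=WH^2+[H^2,L]\Pi$ then gives $\|\Lambda^jW\|\le C_j\ep^{(j+1)/2}$ for even $j\ge0$, by induction. Odd $j$ follow by interpolation, and negative $j$ from $\Lambda\ge\se$. As $\Lambda$ is comparable to $\se$ on the range of $\Pi$, we get $W\in\se\,\cL^0$. Finally $\Theta=\Pi\Theta$.
\end{proof}

\begin{lemma}[Properties of $\vv$]\label{lem:v}
Let $\vv_0=QG+\Theta$, and let $f\in\Cc(\cU)$ be scalar.
\begin{enumerate}[label=(\roman*)]
\item $Q\in\cM^1$ and $\vv,\vv_0\in\cM^0$. Both $\vv-\vv_0$ and $[f^w,\vv]$ belong to $\se\,\cL^0$.
\item $\|\vv\|\le1+C\se$.
\item $f^w(Q-\vv H)\in\se\,\cL^1$.
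\item If $\vv'$ is built from $\cU',\chi_0',\gamma'$ and $\supp f\subset\cU\cap\cU'$, then $\|f^w(\vv-\vv')\|\le C\se$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $\Omega e=0$, we have
\begin{equation}\label{eq:DQ}
\cD Q\in\sum_{j,k}\{p_j,\chi_0e_k\}^w\sigma_jP_k+\ep\cL^0\subset\cL^1 .
\end{equation}
The rest follows from $G\in\cM^{-1}$, $[f^w,Q]\in\ep\cL^0$ and Lemma~\ref{lem:calc}(ii).

(ii) By \eqref{eq:anti}, $[Q,H]\in\ep\cL^1$ and $[Q,S]\in\ep\cL^0$, we have $2Q^2\in HSQ+QSH+\ep\cL^1$. Also $\|S\|\le1+C\ep$. Hence
\[
\|Qu\|^2\le(1+C\ep)\|Hu\|\|Qu\|+C\ep\|\Lambda u\|\|u\| .
\]
Write $\gamma$ for $\gamma(H/\se)$ and take $u=H^{-1}\gamma w$. This gives $\|QH^{-1}\gamma w\|\le(1+C\se)\|\gamma w\|$. Since $QG=\gamma QH^{-1}\gamma+O(\se)$, we obtain
\[
|\langle\vv w,w\rangle|\le\|\gamma w\|^2+\langle\Theta w,w\rangle+C\se\|w\|^2=(1+C\se)\|w\|^2 .
\]

(iii) We have $Q-\vv_0H=(Q-H)\Theta$. By \eqref{eq:anti},
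\begin{equation}\label{eq:HQ}
2(H-Q)\in H(1-S)+(1-S)H+\ep\cL^0 .
\end{equation}
It remains to commute $f^w$ with $H$ and to apply Lemma~\ref{lem:gap}.

(iv) By (iii), $f^w(\vv-\vv')H\in\se\,\cL^1$. This gives the bound on the spectral subspace $\{|H|\ge c\se\}$, for any $c>0$. If $c$ is small, $\vv_0$ and $\vv_0'$ are both the identity on the complementary subspace.
\end{proof}

\subsection{Averaged Heisenberg equations}

We call \emph{negligible} the elements of
\[
\cN^k\coloneqq\cL^{k+1}+\cD\cL^{k+1}.
\]
Their time averages along the evolution gain one power of $\Lambda$. By the Leibniz rule, negligible operators can be multiplied by slow ones:
\begin{equation}\label{eq:module}
\cM^l\,\cN^k\,\cM^{l'}\subset\cN^{k+l+l'}.
\end{equation}

\begin{proposition}\label{prop:heis}
For $c\in\Cc(\cU,\C^3)$ and scalar $f\in\Cc(\cU)$,
\begin{align}
\sigma[c]-(c\cdot e)^w\vv&\in\cN^0,\label{eq:h1}\\
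\cD f^w-(Vf)^w\vv&\in\cN^0,\label{eq:h2}\\
f^w\cD\vv+(f\beta)^w(1-\vv^2)&\in\cN^0.\label{eq:h3}
\end{align}
\end{proposition}

\begin{proof}
\noindent$\bullet$ \emph{Step 1: The transverse spin.}
If $c\cdot e=0$, then $c=\Omega c'$ with $c'=b^{-2}\bB\times c$. Since $\cD P_k\in\sum_j\Omega_{jk}^w\sigma_j+\ep\cL^0$, we have $\cD P[c']\in\sigma[c]+\cL^1$. Hence $\sigma[c]\in\cN^0$.

\smallskip\noindent$\bullet$ \emph{Step 2: The longitudinal spin.}
For any $c\in\Cc(\R^{2d},\C^3)$, the commutator $[H,\sigma[c]]=-i\cD(\ep\sigma[c])$ lies in $\cN^1$, because $\ep\cL^0\subset\cL^2$. With \eqref{eq:anti} this gives
\begin{equation}\label{eq:sH}
\sigma[c]H-P[c]\in\cN^1 .
\end{equation}
In particular $SH-Q\in\cN^1$. Multiplying by $G$ on the right, we get $S(1-\Theta)-QG\in\cN^0$. Now
\[
S-\vv_0=S(1-\Theta)-QG-(1-S)\Theta,
\]
so Lemma~\ref{lem:gap} yields $f^w(S-\vv)\in\cN^0$. Together with Step 1, this proves \eqref{eq:h1}. Then \eqref{eq:h2} follows from \eqref{eq:Df}.

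\smallskip\noindent$\bullet$ \emph{Step 3: Bilinear terms.}
For a $3\times3$ matrix $Y$ with entries in $\Cc(\cU)$, set $\Gamma[Y]=\sum_{j,k}Y_{jk}^w\sigma_jP_k$. We claim that
\begin{equation}\label{eq:Gamma}
\tr Y=0\ \text{ and }\ e\cdot Ye=0\quad\Longrightarrow\quad\Gamma[Y]\in\cN^1 .
\end{equation}
If $Y$ is antisymmetric, then $\Gamma[Y]\in[H,\sigma[c]]+\ep\cL^0$ for a suitable $c$, so $\Gamma[Y]\in\cN^1$. If $Y'$ is symmetric, then
\[
\cD\Big(\sum_{k,l}(Y'_{kl})^wP_kP_l\Big)\in2\Gamma[\Omega Y']+\cL^2 .
\]
The symmetric part of $2\Omega Y'$ is $[\Omega,Y']$, so $\Gamma\big[[\Omega,Y']\big]\in\cN^1$. At each point of $\overline\cU$, $\Omega$ is a non-zero generator of the rotations about $e$. The map $Y'\mapsto[\Omega,Y']$ is thus skew-adjoint on symmetric matrices, with kernel spanned by $\mathrm{Id}$ and $e\otimes e$. It has constant rank, hence a smooth inverse on the orthogonal complement of this kernel. This proves \eqref{eq:Gamma}.

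\smallskip\noindent$\bullet$ \emph{Step 4: The force.}
Let $Y_{jk}=\{p_j,e_k\}$ on $\cU$. Since $|e|=1$, we have $Ye=0$. The Jacobi identity reads $\sum_j\{p_j,be_j\}=0$, that is $\tr Y=-2\beta$. So \eqref{eq:Gamma} applies to $f\big(Y+\beta(\mathrm{Id}-e\otimes e)\big)$, and \eqref{eq:DQ} gives
\[
f^w\cD Q+(f\beta)^w(H-SQ)\in\cN^1 .
\]
We multiply by $G$ on the right, and note that $(\cD Q)G=\cD\vv_0$ and
\[
(H-SQ)G=1-S\vv_0-(1-S)\Theta .
\]
By Lemma~\ref{lem:gap} and Step 2, we obtain \eqref{eq:h3} with $\vv_0$ in place of $\vv$. Since $\vv-\vv_0\in\cL^1$, \eqref{eq:h3} follows.
\end{proof}

\subsection{Proof of the uniform Egorov theorem}

\begin{proof}[Proof of Theorem~\ref{thm:egorov}]
By Lemmas~\ref{lem:calc}(iii) and~\ref{lem:v}(i), $e^{i\tau\vv}$ is slow, and its commutator with a scalar $f^w$ lies in $\se\,\cL^0$. We use \eqref{eq:Dexp}, move $f^w$ next to $\cD\vv$, apply \eqref{eq:h2}, \eqref{eq:h3} and \eqref{eq:module}, and move $(f\beta)^w$ back. This gives
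\[
\cD(f^we^{i\tau\vv})\in(Vf)^w\vv\,e^{i\tau\vv}-i\tau(f\beta)^w(1-\vv^2)e^{i\tau\vv}+\cN^0 .
\]
Each decomposition used so far is linear in $f$, and each seminorm of its terms is bounded by a $\mathscr C^N$ norm of $f$ times a power of $1+|\tau|$. We may therefore take $f=a_\tau$ and integrate in $\tau$. We find
\[
\cD\bA(a)=\bA(Xa)+\cD C(a)+R(a),
\]
where $C$ and $R$ are linear and $\|C(a)\Lambda^{-1}\|+\|R(a)\Lambda^{-1}\|\le C\|a\|_{\mathscr C^N}$ for some $N$.

Let $a^\tau=a\circ\phi_{t-\tau}$, so that $\partial_\tau a^\tau=-Xa^\tau$. Then
\[
\frac{\mathrm d}{\mathrm d\tau}\,U(-\tau)\big(\bA(a^\tau)-C(a^\tau)\big)U(\tau)=U(-\tau)\big(R(a^\tau)+C(Xa^\tau)\big)U(\tau).
\]
We integrate from $0$ to $t$. Since $U(\tau)$ commutes with $\Lambda$, this gives \eqref{eq:egorov}. The bound \eqref{eq:spin} follows from \eqref{eq:h1} and an integration by parts in $t$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

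\subsection{Separation of the scales}\label{sec:scales}

\paragraph{Two-scale symbols.}
In this paragraph, symbols are matrix-valued and supported in a fixed compact set. Let $\ell=(|p|^2+\ep)^{1/2}$. Let $\Sigma^k$ be the class of families such that $|\partial^\alpha c|\le C_\alpha\ell^{k-|\alpha|}$. For a fixed large $n_0$, put
\[
\tn c=\max_{|\alpha|\le n_0}\ep^{|\alpha|/2}\|\partial^\alpha c\|_\infty .
\]
We work with any linear quantization $\bO$ such that
\begin{equation}\label{eq:axioms}
\begin{gathered}
\bO(c)^*=\bO(c^*),\qquad\|\bO(c)\|\le C\tn c,\qquad\bO(f)=f^w+O(\ep)\ \text{ for $f$ independent of $\ep$},\\
\|\bO(c)q^w-\bO(cq)\|\le C_q\se\,\tn c\quad\text{for }q=p_j,\ q=p\cdot\bs\text{ and }q\in\cS .
\end{gathered}
\end{equation}
Both the Weyl quantization and that of \cite{V} have these properties (Appendix~\ref{app}). Likewise, $\chi_{R,\delta}$ in \eqref{eq:aRd} may be any cutoff which is bounded in $\Sigma^0$, equal to $1$ for $CR\se\le|p|\le\delta/C$, and supported in $R\se/C\le|p|\le C\delta$.

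Let $h=p\cdot\bs+i\se$. Composing $\bO(ch^{-1})$ and $\bO(c)$ with $H+i\se$, we obtain
\begin{equation}\label{eq:ell}
\|\bO(c)u\|\le C\tn{ch^{-1}}\,\|\Lambda u\|,\qquad
\|\bO(c)u\|\le C\big(\tn{ch}+\se\,\tn c\big)\|\Lambda^{-1}u\| .
\end{equation}

\paragraph{Splitting of the data.}
After extraction, $\|\one_{|H|\le j\se}\psi_0\|^2$ and $\|\one_{|H|\le1/j}\psi_0\|^2$ converge for every integer $j\ge1$. The limits are monotone in $j$; call $m_1$ and $m_2$ their limits as $j\to\infty$. If $R_\ep\to\infty$ and $\delta_\ep\to0$ slowly enough, then $R_\ep\se<\delta_\ep$ and
\[
\|\one_{|H|\le R_\ep\se}\,\psi_0\|^2\to m_1,\qquad\|\one_{|H|\le\delta_\ep}\psi_0\|^2\to m_2 .
\]
We split $\psi_t=\psi_t^{\rm f}+\psi_t^{\rm i}+\psi_t^{\rm b}$ according to the spectral regions $|H|\le R_\ep\se$, $R_\ep\se<|H|\le\delta_\ep$ and $|H|>\delta_\ep$. The splitting commutes with $U(t)$. Uniformly in $t$, we have
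\begin{equation}\label{eq:tight}
\lim_{R\to\infty}\limsup_{\ep\to0}\|\one_{|H|>R\se}\,\psi_t^{\rm f}\|=0,\qquad
\lim_{\delta\to0}\limsup_{\ep\to0}\|\one_{|H|\le\delta}\,\psi_t^{\rm b}\|=0 .
\end{equation}
In particular \eqref{eq:deltaep} holds at all times, and $\psi_t^\flat=\psi_t^{\rm f}+\psi_t^{\rm i}$.

\begin{lemma}\label{lem:split}
Let $f\in\Cc(\R^{2d},\C^{2,2})$ and $f_\delta=f\chi(|p|/\delta)$. Uniformly in $t$,
\begin{align}
\operatorname{Lim}\big(\langle f_\delta^w\psi_t,\psi_t\rangle-\langle f^w\psi^\flat_t,\psi^\flat_t\rangle\big)&=0,\label{eq:s1}\\
\operatorname{Lim}\big(\langle\bO(a_{R,\delta})\psi_t,\psi_t\rangle-\langle\bO(a_{R,\delta})\psi^{\rm i}_t,\psi^{\rm i}_t\rangle\big)&=0.\label{eq:s2}
\end{align}
\end{lemma}

\begin{proof}
For $\ep\le\delta^2$, both $c=f_\delta$ and $c=a_{R,\delta}$ satisfy $\tn c\le C$ and $\tn{ch}\le C\delta$. By \eqref{eq:ell},
\[
\|\bO(c)\psi_t^{\rm b}\|\le C\|\one_{|H|\le\sqrt\delta}\,\psi^{\rm b}_t\|+C\sqrt\delta .
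\]
Similarly, $\tn{a_{R,\delta}h^{-1}}\le C/(R\se)$ gives
\[
\|\bO(a_{R,\delta})\psi_t^{\rm f}\|\le C\|\one_{|H|>\sqrt{R\ep}}\,\psi_t^{\rm f}\|+CR^{-1/2}.
\]
Finally, $\|(f-f_\delta)^w\psi^\flat_t\|\le C_\delta\|\Lambda\psi_t^\flat\|\to0$. The same bounds hold for the adjoints, and \eqref{eq:tight} concludes the proof.
\end{proof}

\subsection{The kinetic measure}\label{sec:kin}

\begin{proof}[Proof of points 1 and 2 of Theorem~\ref{thm:main}]
\noindent$\bullet$ \emph{Step 1: Existence.}
Consider the $C^*$-algebra of bounded sequences of operators, modulo those that tend to $0$ in norm. The maps
\[
f\mapsto f^w,\qquad g\mapsto g(\vv),\qquad\zeta\mapsto\zeta(H/\se)
\]
induce $*$-homomorphisms into it from $\mathscr C_0(\cU)$, $\mathscr C([-1,1])$ and $\mathscr C(\overline\R)$. For the second one we use Lemma~\ref{lem:v}(ii). They commute, by Lemmas~\ref{lem:calc}(ii) and~\ref{lem:v}(i) and by density. They therefore define a $*$-homomorphism on $\mathscr C_0(\cU\times[-1,1]\times\overline\R)$, which sends $a\otimes\zeta$ to the class of $\bA(a)\zeta(H/\se)$.

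After extraction, the vector states of $u^\flat$ converge on its separable image. The limit is a positive measure of mass at most $\limsup\|u^\ep\|^2$. It is carried by $\cC$, by \eqref{eq:ell}. By Lemma~\ref{lem:v}(iv), the measures obtained from different choices agree on overlaps. Exhausting $\{b>0\}$, we obtain a kinetic measure $\varrho$. We also see that
\begin{equation}\label{eq:loc}
\bA(a)\zeta(H/\se)u^\flat\ \text{ has the kinetic measure }\ |a\zeta|^2\varrho .
\end{equation}

\smallskip\noindent$\bullet$ \emph{Step 2: Transport.}
Extract so that $\psi_0$ has a kinetic measure $\varrho_0$, and fix $t$. Suppose that $a$ is supported close enough to a compact subset of $\cC\times[-1,1]$. Then it satisfies the hypothesis of Theorem~\ref{thm:egorov} for a suitable $\cU$. We apply \eqref{eq:egorov} to $\zeta(H/\se)\psi_0^\flat$ and get
\[
\langle\bA(a)\zeta(H/\se)\psi_t^\flat,\psi_t^\flat\rangle\longrightarrow\int(a\circ\phi_t)\,\zeta\dd\varrho_0 .
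\]
So every kinetic measure of a subsequence of $\psi_t$ equals $\varrho_t$. By Step 1, no further extraction is needed.

\smallskip\noindent$\bullet$ \emph{Step 3: The semiclassical measure.}
By \eqref{eq:s1}, $\one_\cC\,\mu_t$ is the semiclassical measure of $\psi_t^\flat$, with or without time averaging. It is enough to test it on symbols $f+c\cdot\bs$ supported in some $\cU$. We have $\langle f^w\psi_t^\flat,\psi_t^\flat\rangle\to\int f\dd\varrho_t$ for every $t$. By \eqref{eq:spin}, the time average of $\langle(c\cdot\bs)^w\psi^\flat_t,\psi^\flat_t\rangle$ tends to that of $\int v\,c\cdot e\dd\varrho_t$. This is \eqref{eq:mu}.
\end{proof}

\subsection{The measure at finite distance}

\begin{proof}[Proof of point 3 of Theorem~\ref{thm:main}]
Let $\cU$ be a small ball centred on $\cC$, and choose $\chi_0$ supported in a slightly larger one. There, complete $e$ to a smooth orthonormal frame $(e',e'',e)$ with $e'\times e''=-e$. Put
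\[
\mathsf a=(2\ep)^{-1/2}P\big[\chi_0b^{-1/2}(e'-ie'')\big],\qquad\mathsf n=(2\ep)^{-1}(\chi_0/b)^w(H^2-Q^2).
\]
Call a sequence $w$ \emph{confined} if $\|w\|_j=O(\ep^{j/2})$ for all $j\ge0$, and $w-f^ww\to0$ for some scalar $f\in\Cc(\cU)$. The operators $\mathsf a$, $\mathsf a^*$, $\mathsf n$, $S$, $\vv$, $H/\se$ and $Q/\se$ preserve confined sequences. By interpolation, they also preserve those that tend to $0$. Elements of $\cL^1$ send confined sequences to sequences that tend to $0$.

Hence, by \eqref{eq:H2}, the following relations hold on confined sequences up to $o(1)$:
\[
[\mathsf a,\mathsf a^*]=1,\qquad S^2=1,\qquad[S,\mathsf a]=[S,\mathsf a^*]=0,\qquad\mathsf n=\mathsf a^*\mathsf a+\tfrac12(1-S).
\]
They imply, for every $j\ge0$,
\[
\mathsf n(\mathsf n-1)\cdots(\mathsf n-j)=\tfrac{1+S}2(\mathsf a^*)^{j+1}\mathsf a^{j+1}+\tfrac{1-S}2(\mathsf a^*)^j(\mathsf a^*\mathsf a+j+1)\mathsf a^j,
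\]
and the right side is asymptotically non-negative.

Take $w=\bA(a)\zeta(H/\se)\psi^\flat_t$ with $\zeta\in\Cc(\R)$. It is confined. Let $n=\lambda^2(1-v^2)/(2b)$. By Lemma~\ref{lem:v}(iii) and \eqref{eq:loc},
\[
\int n(n-1)\cdots(n-j)\,|a\zeta|^2\dd\varrho_t\ge0 .
\]
Since $a$, $\zeta$ and $j$ are arbitrary, $n\in\N$ on $\supp\varrho_t\cap\{|\lambda|<\infty\}$.

Suppose now that $n<1$ on the support of $a\zeta$. Then $\langle\mathsf nw,w\rangle\to0$, so $(1-S)w\to0$. By \eqref{eq:HQ}, $\int\lambda(1-v)|a\zeta|^2\dd\varrho_t=0$. Hence $v=1$ where $n=0$ and $\lambda\ne0$. Near $\lambda=0$ we have $v=1$ as well, because $\vv_0$ is the identity on the spectral subspace where $\gamma(H/\se)=0$.
\end{proof}

\subsection{The measure at infinity}\label{sec:inf}

Call a bounded sequence $w$ \emph{intermediate} if $\|\Lambda w\|+\se\|\Lambda^{-1}w\|\to0$. The sequence $\psi_t^{\rm i}$ is intermediate. Operators in $\cL^0$ preserve intermediate sequences, and those in
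\[
\cE\coloneqq\cL^1+\se\,\cL^{-1}
\]
send them to sequences that tend to $0$. By \eqref{eq:ell}, the latter is also true of $\bO(c)$ for $c\in\Sigma^1+\se\,\Sigma^{-1}$.

A \emph{polynomial symbol} is a finite sum $a=\sum_\alpha a_\alpha(z)\omega^\alpha$ with $a_\alpha\in\Cc(\cU,\C^{2,2})$ and $\omega\in\R^3$. We set
\[
T=\omega\cdot\bs,\qquad a^\circ=a(z,p/\ell)\in\Sigma^0,\qquad\bZ(a)=\sum_\alpha a_\alpha^wP^\alpha\Lambda^{-|\alpha|}\in\cL^0 .
\]

\begin{lemma}[Symbols at infinity]\label{lem:Z}
Let $w$ be intermediate and $a$ a polynomial symbol. Then, up to $o(1)$ and for fixed $R,\delta$,
\[
\bO(a_{R,\delta})w=\bZ(a)w,\qquad\bZ(a)H\Lambda^{-1}w=\bZ(aT)w,\qquad\bZ(a)\vv w=\bZ\big(a\,(e\cdot\omega)T\big)w .
\]
In particular, $\bZ(a)w$ depends, up to $o(1)$, only on the restriction of $a$ to $|\omega|=1$.
\end{lemma}

\begin{proof}
Let $c\in\Sigma^0$. With $\tau=\sqrt{\ep(1+u^2)}$, we have
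\[
H\Lambda^{-1}=\frac{\se}\pi\int_0^\infty\sum_\pm(H\pm i\tau)^{-1}\dd u,
\]
and the same formula expresses $p\cdot\bs/\ell$ in terms of $(p\cdot\bs\pm i\tau)^{-1}$. Since $\tn{c(p\cdot\bs\pm i\tau)^{-1}}\le C/\tau$, \eqref{eq:axioms} gives
\[
\big\|\bO(c)(H\pm i\tau)^{-1}w-\bO\big(c(p\cdot\bs\pm i\tau)^{-1}\big)w\big\|\le C\frac{\se}\tau\|(H\pm i\tau)^{-1}w\| .
\]
After multiplication by $\se$, the right side is at most $C\min\big(\se\|\Lambda^{-1}w\|,(1+u^2)^{-1}\big)$. By dominated convergence,
\begin{equation}\label{eq:sign}
\bO(c)H\Lambda^{-1}w=\bO(c\,p\cdot\bs/\ell)w+o(1).
\end{equation}
Next, \eqref{eq:axioms} gives $\bO(c)P_j=\bO(cp_jh^{-1})(H+i\se)+O(\se)$. We apply this to $\Lambda^{-1}w$ and use \eqref{eq:sign} and $h^{-1}p\cdot\bs=1-i\se\,h^{-1}$. We obtain
\begin{equation}\label{eq:Pj}
\bO(c)P_j\Lambda^{-1}w=\bO(cp_j/\ell)w+o(1).
\end{equation}

By Lemma~\ref{lem:calc}(ii), $P^\alpha\Lambda^{-|\alpha|}$ is a product of factors $P_j\Lambda^{-1}$ modulo $\cE$. These factors preserve intermediate sequences. Iterating \eqref{eq:Pj} from $c=a_\alpha$, we get
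\[
\bZ(a)w=\bO(a^\circ)w+o(1).
\]
The first claim follows because $a_{R,\delta}-a^\circ\in\Sigma^1+\se\,\Sigma^{-1}$. The second follows from \eqref{eq:sign}. For the third, we use $G\in H\Lambda^{-2}+\se\,\cL^{-2}$ and $\Theta\in\se\,\cL^{-1}$. They give $\vv\in P[\chi_0e]\Lambda^{-1}\cdot H\Lambda^{-1}+\cE$, and \eqref{eq:sign} and \eqref{eq:Pj} apply.
\end{proof}

\begin{proof}[Proof of point 4 of Theorem~\ref{thm:main}]
We may assume that $a$ is supported in some $\cU\times\Sph$. The norm of $\bO(a_{R,\delta})$ is bounded by $C\|a\|_{\mathscr C^{n_0}}$, so by density we may assume that $a$ is polynomial. By \eqref{eq:s2} and Lemma~\ref{lem:Z}, it is enough to study
\[
J_t(a)=\langle\bZ(a)\psi_t^{\rm i},\psi_t^{\rm i}\rangle .
\]
We say that $a$ is \emph{null} if $\int\Xi(t)J_t(a)\dd t\to0$ for all $\Xi\in\Cc(\R)$. This holds when $\bZ(a)\in\cN^0+\cE$, by integration by parts in $t$.

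\smallskip\noindent$\bullet$ \emph{Step 1: Functions of the latitude.}
By \eqref{eq:tight}, the kinetic measure of $\psi_t^{\rm i}$ is $\varrho_t\one_{|\lambda|=\infty}$. For scalar $f$ and $j\ge0$, Lemma~\ref{lem:Z} gives, for every $t$,
\begin{equation}\label{eq:lat}
J_t\big(f\,(\pm e\cdot\omega)^j\Pi_\pm\big)=\big\langle f^w\vv^j\,\tfrac12(1\pm H\Lambda^{-1})\psi_t^{\rm i},\psi_t^{\rm i}\big\rangle+o(1)\longrightarrow\int fv^j\dd\varrho_t^\pm .
\end{equation}
At $t=0$, this proves the last assertion of the theorem.

\smallskip\noindent$\bullet$ \emph{Step 2: Off-diagonal symbols.}
Commuting the $P_j$ with one another and with the coefficients only produces terms in $\cE$ below. Thus
\[
\cD\Big(\ep\sum_\alpha a_\alpha^wP^\alpha\Lambda^{-|\alpha|-1}\Big)\in i\bZ([T,a])+\cE .
\]
The operator in parentheses lies in $\ep\cL^{-1}\subset\cL^1$, so $[T,a]$ is null. On the sphere,
\[
a-\sum_\pm\tr(a\Pi_\pm)\Pi_\pm=\tfrac14\big[T,[T,a]\big].
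\]
We may therefore replace $a$ by $\sum_\pm\tr(a\Pi_\pm)\Pi_\pm$.

\smallskip\noindent$\bullet$ \emph{Step 3: Rotations about $e$.}
For a scalar polynomial symbol $F$,
\[
\cD\Big(\sum_\alpha F_\alpha^wP^\alpha\Lambda^{1-|\alpha|}\Big)\in\bZ\big(\bs\cdot\Omega\nabla_\omega F\big)+\cE,
\]
and the operator in parentheses lies in $\cL^1$. We multiply on the right by $\frac12(1\pm H\Lambda^{-1})$, which commutes with $H$. By Lemma~\ref{lem:Z}, $(\bs\cdot\Omega\nabla_\omega F)\Pi_\pm$ is null. By Step 2, so is $(\omega\cdot\Omega\nabla_\omega F)\Pi_\pm$.

Up to its sign, $b^{-1}\omega\cdot\Omega\nabla_\omega$ is the generator of the rotations $\mathcal R_\vartheta$ about $e(z)$. Let $\overline F$ be the mean of $F$ under these rotations. Then $F-\overline F$ is the image under the generator of $\frac1{2\pi}\int_0^{2\pi}\vartheta\,F\circ\mathcal R_\vartheta\dd\vartheta$, which is again a polynomial symbol. Hence $(F-\overline F)\Pi_\pm$ is null.

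On the sphere, $\overline F$ is a polynomial in $e\cdot\omega$ with coefficients in $\Cc(\cU)$. We take $F=\tr(a\Pi_\pm)$ and apply \eqref{eq:lat} and point 1. This gives \eqref{eq:nu}.
\end{proof}

\subsection{Proof of applications}

\begin{proof}[Proof of Corollary~\ref{cor:V}]
Use the frame of $\R^3$ formed by the unit tangent to $\mathrm E$, the unit normal $\nabla m/|\nabla m|$ and the third axis. In it, $e=(1,0,0)$ on $\cC$, and
\[
p=\big((1+O(y))\sigma,\ \eta,\ (r^2+O(y))y\big).
\]
So $p$ is the image of $(y,\sigma,\eta)$ by a smooth invertible matrix. The symbols and cutoffs which define the measure at infinity in \cite[Section 2]{V} are therefore of the type allowed in Section~\ref{sec:scales}, and the quantization satisfies \eqref{eq:axioms}. Above $\cC$, the point $(\omega_y,\omega_\sigma,\omega_\eta)$ of the sphere of \cite{V} corresponds to the direction of $(\omega_\sigma,\omega_\eta,r^2\omega_y)$. The spinor frame of \cite{V} turns $\Pi_\pm$ into $\Pi_\pm^\infty$. The corollary is point 4 of Theorem~\ref{thm:main} in these variables.
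\end{proof}

In the next two proofs we use the following fact. If $\psi$ is a normalized Gaussian coherent state centred at $z_0$, then $\|f^w\psi-f(z_0)\psi\|\le C\se\|f\|_{\mathscr C^N}$. Since $[f^w,e^{i\tau\vv}]=O(|\tau|\se)$, it follows that
\begin{equation}\label{eq:coh}
\bA(a)\psi=a(z_0,\vv)\psi+O(\se).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Here $e=(-1,0,0)$ and $X=-v\partial_{x_1}$. Let $\cU=\{|z|<10\}$ and $a=x_2f(z)g(v)$. We take $f\in\Cc(\{|z|<5\})$ equal to $1$ for $|z|\le3$, and $g\in\Cc((-2,2))$ equal to $1$ near $[-1,1]$. Let $\psi$ be a coherent state centred at $x=(0,\delta)$, $\xi=0$, with $\se\le\delta\le1$. Then $\|\psi\|_j\le C_j\delta^j$. By \eqref{eq:coh}, $\bA(a\circ\phi_t)\psi=\delta\psi+O(\se)$ for $0\le t\le1$.

On the other hand, $\bA(a)\in P[c]+\ep\cL^0$ with $c=(0,0,f)$, which is orthogonal to $e$. By \eqref{eq:h1} and \eqref{eq:sH}, $\bA(a)\in\cN^1$. Hence
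\[
\Big\|\int_0^1U(-t)\bA(a)U(t)\psi\dd t\Big\|\le C\|\psi\|_2\le C\delta^2 .
\]
For some $t\in[0,1]$, the left side of \eqref{eq:egorov} is thus at least $\delta-C\delta^2-C\se$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:revival}]
Fix $0<s_1<s_2<s_3<\pi/2$. Let $m=b_1(x_1)\tanh x_2$, where $b_1\ge1$ is even, bounded with all its derivatives, and equal to $\cos^{-2}x_1$ on $[-s_3,s_3]$. Then $b>0$ everywhere. On $\cC$ we have $s=-x_1$ and $b=b_1(s)$.

\smallskip\noindent$\bullet$ \emph{Step 1: The flow.}
For $|s|\le s_3$, \eqref{eq:flow} reads $\ddot s=-(1-\dot s^2)\tan s$. This is the equation for the latitude of a geodesic on the round sphere, and it gives $(\sin s)\ddot{\phantom s}=-\sin s$. The trajectory issued from $(0,v)$ with $|v|<\sin s_3$ therefore satisfies $\sin s(t)=v\sin t$. In particular,
\begin{equation}\label{eq:period}
\phi_{j\pi}(0,v)=(0,(-1)^jv),\qquad|v|<\sin s_3 .
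\end{equation}

\smallskip\noindent$\bullet$ \emph{Step 2: The data.}
We have $\|\psi_0\|_k=O(\ep^{k/2})$ for all $k\geq 0$. Also $\bB(0)=(1,0,0)$ and $\sigma_1\psi_0=\psi_0$. By \eqref{eq:H2},
\[
(H^2-Q^2-2\ep)\psi_0=O(\ep^{3/2}),\qquad\|Q\psi_0\|^2=\ep/2+o(\ep).
\]
By Lemma~\ref{lem:v}(iii), any kinetic measure $\varrho_0$ of $\psi_0$ is a probability measure on $\{z=0,\ \lambda^2(1-v^2)=2\}$, and $\int\lambda^2v^2\dd\varrho_0=1/2$. So the mean of $v^2/(1-v^2)$ is $1/4$, and
\[
\varrho_0(|v|\le\sin s_1)\ge1-\tfrac14\cot^2s_1 .
\]

\smallskip\noindent$\bullet$ \emph{Step 3: The width at time $t=j\pi$.}
Let $a=f(z)g(v)$ with $0\le f,g\le1$. We take $f(0)=1$, $g=1$ for $|v|\le\sin s_1$, and $g=0$ for $|v|\ge\sin s_2$. If the support of $f$ is small, then $(1-v^2)/b>\cos^2s_3$ on $\supp a$. This quantity is conserved, and $b(0)=1$. So $\phi_t(0,v)\in\supp a$ forces $|v|<\sin s_3$. By \eqref{eq:period}, $(x_1a)\circ\phi_t$ vanishes at $z=0$ for every $v$.

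Put $w=\bA(a)\psi_t$. By \eqref{eq:egorov} and \eqref{eq:coh},
\[
x_1w=\bA(x_1a)\psi_t+O(\ep)=U(t)\bA\big((x_1a)\circ\phi_t\big)\psi_0+O(\se)=O(\se).
\]
Moreover $\|mw\|\le C\|w\|_1\le C\|\psi_0\|_1=O(\se)$, and $|m|\ge|\tanh x_2|$. Hence $\|w\|_{L^2(|x|\ge R\se)}\le C_j/R$ for small $\ep$.

Finally $\|w\|\le1+o(1)$. Along any sequence for which $\varrho_0$ exists, $\langle w,\psi_t\rangle\to\int a\circ\phi_t\dd\varrho_0\ge1-\frac14\cot^2s_1$. By the Cauchy--Schwarz inequality,
\[
\liminf_{\ep\to0}\|\psi_t\|_{L^2(|x|\le R\se)}\ge1-\tfrac14\cot^2s_1-C_j/R .
\]
It remains to take $s_1$ close to $\pi/2$, and then $R$ large.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:saddle}]
The set $\mathrm E$ is the union of the axes. The field $V$ has unit length and points away from the origin on the $x_2$-axis. Let $u\in\C^2$ satisfy $\sigma_2u=u\ne0$, and let $0\ne F\in\Cc(\R)$. Let $\psi_t$ be the normalized solution whose value at $t=1$ is proportional to
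\[
F\big(\ep^{-1/4}(x_2-1)\big)\exp\big(-x_1^2\tanh(x_2)/2\ep\big)\,u .
\]
Since $i\sigma_1u=-\sigma_3u$, we have $\|H\psi_t\|=O(\ep^{3/4})$. So the semiclassical measures of $\psi_t$ are carried by $\cC$, and $\vv\psi_t=\psi_t+o(1)$. The construction of Section~\ref{sec:kin} applies on $\cC\setminus\{0\}$. There, the kinetic measures are the traces of the semiclassical measures, placed at $v=1$, $\lambda=0$.

We apply Theorem~\ref{thm:egorov} to symbols supported near $v=1$. It shows that these traces are transported by $V$ along every orbit segment that avoids the origin. Thus $\psi_t$ concentrates at $(0,t)$ for $t>0$. For $t\le0$, any mass at a point $(0,x_2)$ with $x_2\ne0$ would be found at distance more than $1$ from the origin at time $1$, which is impossible. For $t\le0$ the measures are therefore carried by $\{x_2=0,\ \xi=0\}$.

The function $\tilde\psi_t(x)=\sigma_1\psi_t(x_1,-x_2)$ is also a solution, and $\|H\tilde\psi_t\|=O(\ep^{3/4})$. The reflection fixes $\{x_2=0,\ \xi=0\}$ pointwise and exchanges $(0,t)$ with $(0,-t)$. The two families have the required properties.
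\end{proof}

\appendix

\section{Two-scale quantizations}\label{app}

We check \eqref{eq:axioms} in the two cases that we need.

\paragraph{The Weyl quantization.}
Take $\bO(c)=c^w$. The dilation $z=\se z'$ makes $c^w$ unitarily equivalent to the quantization, with Planck constant $1$, of a symbol whose derivatives of order at most $n_0$ are bounded by $\tn c$. The norm bound is then the Calder\'on--Vaillancourt theorem. The remainder in the composition with $q^w$ is a continuous bilinear function of $\nabla c$ and $\nabla q$. After the dilation, $\nabla q$ is $O(\se)$ together with all its derivatives. This gives the last bound in \eqref{eq:axioms}.

\paragraph{The quantization in normal coordinates.}
In \cite{V}, the wave function is cut off near $\mathrm E$, written as a half-density in the coordinates $(s,y)$, and multiplied by a smooth unitary matrix $\mathrm U_{\theta(s)}$. Let $W$ be the resulting operator. Our symbols have a fixed compact support, so by pseudolocality we may take the cutoff compactly supported and equal to $1$ near its projection. Let $\tilde c$ be the symbol $c$ written in the variables $(s,y,\sigma,\eta)$ and conjugated by $\mathrm U_{\theta(s)}$. The quantization is
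\[
\bO(c)=W^*\,\tilde c^{\,w}\,W .
\]
Since $\tn{\tilde c}\le C\tn c$, the first two properties follow from the previous paragraph.

For $q\in\cS$ with compact support in the chart, the change of variables formula \cite[Theorem 9.3]{Zw} gives $Wq^w=\tilde q^{\,w}W+O(\ep)$. This proves the third property. With pseudolocality and the previous paragraph, it also proves the fourth for $q\in\cS$. If $q=p_j$ or $q=p\cdot\bs$, then $q^w$ is a differential operator of order at most one. The same identity then holds by the chain rule, with $\tilde q$ affine in $(\sigma,\eta)$. Composing $\tilde c^{\,w}$ first with $\ep D_s$ or $\ep D_y$, and then with the coefficients, gives the fourth property in this case too.

\end{document}
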